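# The capacity of the doubly dirty multiple-access channel above 10 dB

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two transmitters share a Gaussian channel, and each knows one of two strong additive interferences. Philosof, Zamir, Erez and Khisti showed that, for equal powers, the sum capacity lies between $\frac12\log(\frac12+\mathrm{SNR})$ and $\frac12\log(1+\mathrm{SNR})$. We prove that it equals $\frac12\log(\frac12+\mathrm{SNR})$ for every $\mathrm{SNR}\ge10$. We also determine the capacity region for any number of users with arbitrary powers, provided each SNR is at least 20. The converse is a sharp analogue, for nets, of the Szarek–Voiculescu inequality for restricted Minkowski sums.

## 1. The problem and the results

Logarithms are natural. The dirty multiple-access channel with $K\ge2$ users and block length $n$ is
$$Y=\sum_{i=1}^K(X_i+S_i)+Z\in\mathbb R^n. \tag{1}$$
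Here $S_i\sim\mathcal N(0,Q_iI)$ and $Z\sim\mathcal N(0,NI)$ are independent of one another and of the messages. Encoder $i$ sees its own message and the whole vector $S_i$, and must satisfy $\mathbb E|X_i|^2\le nP_i$. The receiver sees $Y$ and must decode all messages with vanishing average error probability. All parameters are positive. Put $Q=\sum Q_i$ and $q=\min Q_i$. As in [2], we study the strong-interference limit $q\to\infty$.

### Previous results

For one user, Costa [4] proved that the capacity is $\frac12\log(1+P/N)$. For two users, Philosof, Zamir, Erez and Khisti [2] proved the outer bound
$$R_1+R_2\le\tfrac12\log\bigl(1+\min(P_1,P_2)/N\bigr). \tag{2}$$
They showed that lattice strategies attain it when $N\le\sqrt{P_1P_2}-\min(P_1,P_2)$. In the remaining, *nearly balanced*, case they achieved
$$R_1+R_2=\tfrac12\log\frac{P_1+P_2+N}{2N+(\sqrt{P_1}-\sqrt{P_2})^2}, \tag{3}$$
improved by time sharing at low SNR. Their bounds differ by at most $0.167$ bit. For equal powers, (3) is $\frac12\log(\frac12+P/N)$.

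This channel is a basic example in which structured codes outperform the known random binning schemes [3]. Further achievable rates appear in [5]. To my knowledge, (2) is the best previous outer bound under strong interference, and the capacity with equal powers was not known at any finite positive SNR.

### New results

Define $v$ by
$$\frac1v=\min_{\ell>0}\ \frac{N+\sum_i(\ell-\sqrt{P_i})_+^2}{\ell^2}. \tag{4}$$
Taking $\ell^2=\min P_i$ shows that $v\ge\min P_i/N$. For $K=2$, the quantity $\frac12\log v$ equals (3) in the nearly balanced case and the right side of (2) otherwise. For equal powers, $v=1/K+P/N$.

Throughout, we assume one of the following:

* **(A)** $v\ge20$. This holds in particular if every $P_i\ge20N$.
* **(B)** $K=2$ and $P_1=P_2\ge10N$.

**Theorem 1.** Under (A) or (B), the capacity region in the strong-interference limit is
$$\Bigl\{R_i\ge0:\ \sum_iR_i\le\tfrac12\log v\Bigr\}.$$
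More precisely, this region is achievable for all $Q_i$, and the sum capacity is at most $\frac12\log v+O(\sqrt{\log q/q})$.

The new part is the converse. Here and below, implied constants depend only on $P_1,\dots,P_K,N$, and never on $n$ or on the code. The converse follows from an entropy inequality.

**Theorem 2.** Assume (A) or (B). Let $M$ take finitely many values. Given $M$, let the pairs $W_i=(S_i,X_i)$ be independent, with $S_i\sim\mathcal N(0,Q_iI)$. Suppose $\mathbb E|X_i|^2\le nP_i$, and let $Z\sim\mathcal N(0,NI)$ be independent of all these variables. Then the vector (1) satisfies
$$\frac1n h(Y\mid M)\ge\frac12\log\frac{2\pi eQ}{v}-O\Bigl(\sqrt{\frac{\log q}{q}}\Bigr).$$

Its geometric form is the following.

**Theorem 3.** Assume (A) or (B). Let $\mathsf m$ be Haar probability measure on any flat torus $\mathbb R^n/\Lambda$. Let $V_1,\dots,V_K$ be independent random points of the torus whose laws are within quadratic Wasserstein distance $\sqrt{nP_i}$ of $\mathsf m$. Let $Z\sim\mathcal N(0,NI)$ be independent of them. Then
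$$D(V_1+\dots+V_K+Z\,\|\,\mathsf m)\le\tfrac n2\log v, \tag{5}$$
and no smaller constant than $v$ works for all tori.

Consequently, suppose $\mathbb P\{(V_1,\dots,V_K,Z)\in\Theta\}\ge1-\gamma$. Then every measurable set $\Sigma$ containing the restricted sum $\{z_1+\dots+z_{K+1}:(z_j)\in\Theta\}$ satisfies
$$\mathsf m(\Sigma)^{2(1-\gamma)/n}\ge4^{-1/n}\min_{\ell>0}\frac{N+\sum_i(\ell-\sqrt{P_i})_+^2}{\ell^2}. \tag{6}$$

I do not determine the capacity below the stated thresholds. Some threshold is necessary: for two equal powers, time sharing beats $\frac12\log v$ when the SNR is below about $1.655$ [2].

## 2. A geometric picture

This section is heuristic only.

Szarek and Voiculescu [1] showed that if one adds only most pairs of points of $A,B\subset\mathbb R^n$, then
$$\operatorname{vol}(A+_\Theta B)^{2/n}\ge\operatorname{vol}(A)^{2/n}+\operatorname{vol}(B)^{2/n}.$$
The extremal sets are concentric balls. Their radii add in squares, because typical pairs are nearly orthogonal. Applied to typical sets, this becomes an entropy inequality.

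In channel (1), the messages select sets $A_i$ of possible values of $S_i+X_i$. Each $A_i$ must be roughly a $\sqrt{nP_i}$-net. The decoding region contains a restricted sum of the $A_i$ and the noise ball, so the rate is limited by the density of that sum.

Suppose space splits into round cells of radius $\ell\sqrt n$, and $A_i$ meets each cell in a central ball. This ball needs radius $(\ell-\sqrt{P_i})_+\sqrt n$. Adding these radii and the noise radius in squares gives (4).

In this picture, the converse says that concentric balls are extremal, as they are in [1]. The rearrangement used there is unavailable, since a general net has no cells. Our proof uses the Langevin diffusion that preserves the output density $p$. In suitable units, $z+\nabla\log p(z)$ serves as the centre of the cell containing $z$. In the extremal configuration the diffusion leaves this centre fixed. We show that any motion of the centre produces more entropy than it costs in estimation error.

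The starting chain rule extends the converse in [2]. The projection bounds on Fisher information follow the method of Stam [8]. Controlling displacement by entropy production is an idea familiar from Otto and Villani [9].

## 3. Theorem 2 implies Theorems 1 and 3

**Converse in Theorem 1.** Let $M$ be the tuple of messages. Fano's inequality gives $n\sum R_i\le h(Y)-h(Y\mid M)+o(n)$. Also
$$\frac1nh(Y)\le\frac12\log\Bigl(2\pi e\bigl(\sqrt Q+\textstyle\sum_i\sqrt{P_i}+\sqrt N\bigr)^2\Bigr).$$
Now apply Theorem 2.

**Achievability.** We recall the scheme of [2], written for $K$ users. Let $\ell$ attain (4), and put $b_i=\min(1,\sqrt{P_i}/\ell)$. By the existence of good lattice quantizers [6], there are lattices $\Lambda\subset\mathbb R^d$ whose Voronoi cells have second moment $\ell^2$ per coordinate and log-volume $\frac d2\log(2\pi e\ell^2)-o(d)$.

On each block of length $d$, user $i$ has a symbol $C_i\in\mathbb R^d/\Lambda$ and an independent uniform dither $O_i$ known to the receiver. It sends $b_iT_i$, where $T_i=C_i+O_i-S_i$ reduced to the Voronoi cell. Then
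$$Y-\sum O_i\equiv\sum C_i+Z-\sum(1-b_i)T_i\pmod\Lambda.$$
The $T_i$ are independent, uniform on the cell, and independent of the symbols. Hence the effective noise has second moment $\ell^2/v$ per coordinate. Its entropy on the torus is at most $\frac d2\log(2\pi e\ell^2/v)$.

Any one user can therefore communicate at rates approaching $\frac12\log v$, while the others take $C_j=0$. Time sharing gives the whole region. To remove the dithers, decrease the $b_i$ slightly and send zero in the unlikely event that a codeword violates the power constraint. Then fix a dither sequence with small error probability. ∎

**Proof of Theorem 3.** Write $V_i\equiv\sigma_i+X_i$, with $\sigma_i$ uniform and $\mathbb E|X_i|^2\le nP_i$. Replace $\sigma_i$ by $S_i\bmod\Lambda$, where $S_i\sim\mathcal N(0,qI)$, and keep the conditional law of $X_i$ given this point.

As $q\to\infty$, the density of $S_i\bmod\Lambda$ tends uniformly to the uniform density. So the powers are eventually at most $(1+\epsilon)P_i$, for any fixed $\epsilon>0$. Moreover, the density of $\bar Y=Y\bmod\Lambda$ converges uniformly to that of $\sum V_i+Z$.

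Let $[Y]$ be the lattice point nearest to $Y$. Then $h(Y)\le h(\bar Y)+H([Y])$. Apply the Gaussian maximum entropy bound to $[Y]$ plus an independent uniform point of the cell. This gives
$$H([Y])+\log\det\Lambda\le\tfrac n2\log(2\pi eQ)+o(1).$$
Therefore $D(\bar Y\|\mathsf m)\le\frac n2\log(2\pi eQ)-h(Y)+o(1)$. Apply Theorem 2, let $q\to\infty$, and then let $\epsilon\to0$. This proves (5).

The variables $V_i=(1-b_i)T_i$ above show sharpness. Finally, data processing for the indicator of $\Sigma$ gives $(1-\gamma)\log(1/\mathsf m(\Sigma))\le\frac n2\log v+\log2$, which is (6). ∎

The rest of the paper proves Theorem 2.

## 4. Setup

For random vectors write $\langle A,B\rangle=\frac1n\mathbb E[A\cdot B]$ and $\|A\|^2=\langle A,A\rangle$. We must bound
$$\mathcal E=\frac12\log\frac{2\pi eQ}{v}-\frac1nh(Y\mid M).$$

### Reductions

We may assume that each $V_i=S_i+X_i$ takes finitely many values. Indeed, shrink $X_i$ slightly and quantize $S_i+X_i$. This approximates $X_i$ in $L^2$ within the power constraint. Differential entropy is upper semicontinuous under $L^2$ convergence, so the desired inequality passes to the limit.

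Next subtract $\mathbb E[X_i\mid M]$ from $X_i$. Add a suitable constant vector multiplied by an independent fair sign, and append these signs to $M$. This leaves $h(Y\mid M)$ unchanged and ensures
$$\|X_i\|^2=P_i,\qquad\langle X_i,X_j\rangle=0\quad(i\ne j).$$

### Normalization

The expression in (4) is strictly convex in $1/\ell$ and has an interior minimizer $\ell$. Put $x_i=(\ell-\sqrt{P_i})_+$. Stationarity says that $N+\sum x_i^2=\ell\sum x_i$. Rescale space so that this common value is 1. Then $v=\ell^2$. Define
$$\theta_i=\ell x_i,\qquad\eta_i=x_i^2=\frac{\theta_i^2}{v},\qquad E_i=\frac{x_i}{\sqrt{P_i}}X_i,\qquad\varepsilon=\frac1{vN}.$$
The $E_i$ are orthogonal, with $\|E_i\|^2=\eta_i$. With $\eta=\sum\eta_i$, we have
$$\sum\theta_i=1,\qquad N=1-\eta,\qquad\eta\le\frac1v,\qquad\frac\eta N\le\varepsilon\le\frac1{v-1}.$$
In case (A), $\varepsilon\le1/19$. In case (B), $\theta_i=1/2$, $\varepsilon\le1/10$, $\eta\le1/21$ and $\eta/N\le1/20$.

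For $A\subset\{1,\dots,K\}$, let $W_A=(W_j)_{j\in A}$. For the quantities $E_j,\eta_j$, and $\alpha_j,a_j,\delta_j$ below, a subscript $A$ means the sum over $A$. The subscript $-i$ denotes the complement of $\{i\}$. No subscript means the full set.

For a time $\tau\ge0$, put
$$y=e^{-\tau},\qquad s_A=1-\eta_Ay^2,\qquad f_A=\frac1{s_A}-1,\qquad t_i=\frac{\theta_i}{s_{-i}}.$$
Primes denote time derivatives. All integrals below are in time, and are over $[0,\infty)$ unless limits are shown. Note that $s(0)=N$ and $f_A=\frac12(\log s_A)'$. Also $0\le t_i\le1$, since $\eta_{-i}\le1-\theta_i$.

### The diffusion

Let $p$ be the density of $Y$ given $M$, and let $\xi=-\nabla\log p$. We suppress the dependence on $M$. Using an independent Brownian motion, run
$$dY_\tau=-\xi(Y_\tau)\,d\tau+\sqrt2\,dB_\tau,\qquad Y_0=Y.$$
Given $M$, this process is stationary and reversible. Its semigroup is $e^{-\tau\mathcal L}$, where $\mathcal L=-\Delta+\xi\cdot\nabla$ is self-adjoint and nonnegative in $L^2(p)$. It acts coordinatewise on vector fields.

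Let $\xi_A$ be minus the gradient of the log-density of $Y_\tau$ given $(M,W_A)$. In inner products, $\xi$ and $\xi_A$ are evaluated at $Y_\tau$. We use the standard entropy dissipation identity [7]:
$$-\frac{d}{d\tau}\,\frac1nI(W_A;Y_\tau\mid M)=\|\xi_A-\xi\|^2=:J_A. \tag{7}$$
For the full set we write $\xi_{\rm all}$ and $J$. Integration by parts gives
$$\langle\xi_A,\xi\rangle=\|\xi\|^2,\qquad\langle\xi_A,E_j\rangle=0\quad(j\in A). \tag{8}$$
We also use Tweedie's formula, $\mathbb E[Z\mid M,Y_0]=N\xi(Y_0)$. In particular, $\|\xi\|^2\le1/N$.

The reductions justify these operations. The density $p$ is a finite mixture of Gaussians with covariance $NI$, so all derivatives of $\xi$ of positive order are bounded. Each initial conditional density has the form $pg$, with $g$ bounded and $\log g$ Lipschitz. Synchronous coupling shows that $\log(e^{-\tau\mathcal L}g)$ remains Lipschitz on bounded time intervals. Finally, the identity map and $\xi$ lie in the domain of every power of $\mathcal L$. Hence the moment functions below, and their derivatives, are bounded on $[0,\infty)$.

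### Moment identities

Put
$$U=\sum_j(V_j+E_j),\qquad G=Y_\tau-U,\qquad\zeta=G-\xi.$$
In the extremal configuration, $U$ is the centre of the cell and $\zeta=0$. Define
$$\omega=1-\|\xi\|^2,\qquad\Gamma=\|G\|^2-1,\qquad\alpha_j=\langle G,E_j\rangle+\eta_jy.$$
By stationarity, $\omega$ is constant. At time zero $G=Z-E$, so $\Gamma(0)=\alpha_j(0)=0$. Itô's formula gives
$$\langle G,\xi\rangle=1-\Gamma'/2,\qquad\langle E_j,\xi\rangle=-\eta_jy-\alpha_j'. \tag{9}$$
Define also
$$a_j=\alpha_j+\alpha_j'+\eta_j\omega y,\qquad\Psi=\|\zeta\|^2,\qquad\Pi=\Gamma'/2-ya,\qquad w=\Psi(0)\ge0.$$
Expanding with (9) gives
$$\begin{aligned}
\Psi&=\Gamma+\Gamma'-\omega,&\langle\zeta,E_j\rangle&=\alpha_j+\alpha_j',\\
\langle\zeta,\xi+yE\rangle&=s\omega-\Pi,\qquad&\|\xi+yE_A\|^2&=s_A-\omega-2y\alpha_A'.
\end{aligned}\tag{10}$$
At time zero, Tweedie's formula gives $\langle G,\xi\rangle=N(1-\omega)+\eta+\alpha'(0)$. Thus $\Gamma'(0)=2\omega-2a(0)$. From this and the definitions,
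$$\Pi(0)=w=\omega-2a(0),\qquad\Pi'+\Pi=\Psi'/2-ya'. \tag{11}$$

## 5. A bound for each user and each time

Set
$$\kappa_A=\omega f_A^2+\frac{2y\alpha_A'}{s_A^2},\qquad F_A=\frac{y\alpha_A'}{s_A}+\frac{\omega f_A}2.$$
Differentiate $F_A$, using $s_A'=2\eta_Ay^2$ and $\alpha_A''=a_A'-\alpha_A'+\eta_A\omega y$. The result is
$$\kappa_A=-F_A'+\frac y{s_A}a_A'. \tag{12}$$

**Lemma 4.** For every $A$ and every real $\beta$,
$$J_A\ge f_A+\kappa_A,\qquad J\ge f+\kappa+\frac{2\beta}s\Pi-\beta^2\Psi.$$

*Proof.* By (8), every $\psi$ satisfies
$$J_A=\|\xi_A\|^2-(1-\omega)\ge2\langle\xi_A,\psi\rangle-\|\psi\|^2-(1-\omega).$$
Take $\psi=(\xi+yE_A)/s_A$. By (8) and (10), the right side is
$$\frac{2(1-\omega)}{s_A}-\frac{s_A-\omega-2y\alpha_A'}{s_A^2}-(1-\omega)=f_A+\kappa_A.$$
For the full set, add $\beta\zeta$ to $\psi$. Integration by parts gives $\langle\xi_{\rm all},G\rangle=1$, so $\langle\xi_{\rm all},\zeta\rangle=\omega$. The additional contribution is therefore
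$$2\beta\omega-\frac{2\beta}s(s\omega-\Pi)-\beta^2\Psi=\frac{2\beta}s\Pi-\beta^2\Psi.\qquad∎$$

For a user with $\theta_i>0$, define
$$D_i=\frac v{\theta_i}E_i+\zeta+t_iy(\xi+yE_{-i}).$$
Since $(v/\theta_i)E_i=X_i+E_i$, the vector $S_i+D_i$ is a function of $(M,W_{-i},Y_\tau)$. Thus $D_i$ is the error of an estimator of $S_i$.

**Lemma 5.**
$$\frac{s_{-i}}{2vs}\|D_i\|^2-\frac12=\frac{s_{-i}}{2vs}\Psi-\frac{\theta_iy}{vs}\Pi+\frac{a_i}{\theta_i}-F+F_{-i}.$$

*Proof.* By (9), (10) and orthogonality of the $E_j$,
$$\begin{aligned}
\|D_i\|^2-\frac{vs}{s_{-i}}={}&\Psi-2t_iy\Pi+\Bigl(\frac{2v}{\theta_i}-2t_iy^2\Bigr)(\alpha_i+\alpha_i')\\
&-\frac{2vy}{s_{-i}}\alpha_i'-2t_i^2y^3\alpha_{-i}'+(2t_iys-t_i^2y^2)\omega.
\end{aligned}$$
Multiply by $s_{-i}/(2vs)$ and use
$$\frac v{\theta_i}-t_iy^2=\frac{vs}{\theta_is_{-i}},\qquad\frac{\eta_iy^2}{s\,s_{-i}}=\frac1s-\frac1{s_{-i}}=f-f_{-i}.\qquad∎$$

From now on take $\beta=s/4-\eta y/2$, which lies in $[0,1/4]$. Let $\Delta_i=\mathbb E[D_i(0)\mid M,Y_0]$.

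**Lemma 6.** For $\theta_i>0$ and $\tau\ge0$,
$$\mathcal E\le\mathcal B_i(\tau)+O\Bigl(\sqrt{(\tau+\log q)/q}\Bigr),$$
where
$$\begin{aligned}
\mathcal B_i(\tau)={}&\frac{s_{-i}}{2vs}\Psi-\frac{\theta_iy}{vs}\Pi+\frac{a_i}{\theta_i}-F(0)\\
&-\int_0^\tau\Bigl(\frac ysa'+\frac{2\beta}s\Pi-\beta^2\Psi\Bigr)-\int_\tau^\infty\frac y{s_{-i}}a_{-i}'.
\end{aligned}$$
At $\tau=0$, one may also subtract $\frac\varepsilon2s_{-i}(0)\|\Delta_i\|^2$ from the bound.

*Proof.* Stationarity and the chain rule give
$$h(Y\mid M)\ge h(Y_\tau\mid M,W)+I(S_i;Y_\tau\mid M,W_{-i})+I(W_{-i};Y_\tau\mid M). \tag{13}$$
We bound the three terms in turn.

*First term.* By (7), it equals $h(Z)+n\int_0^\tau J$. Since $\int_0^\tau f=\frac12\log(s/N)$, Lemma 4 gives
$$\frac1nh(Y_\tau\mid M,W)\ge\frac12\log(2\pi es)+\int_0^\tau\Bigl(\kappa+\frac{2\beta}s\Pi-\beta^2\Psi\Bigr). \tag{14}$$

*Second term.* The vector $S_i$ is independent of $(M,W_{-i})$. The Gaussian maximum entropy bound and $\log z\le z-1$ give
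$$\frac1nI(S_i;Y_\tau\mid M,W_{-i})\ge\frac12\log\frac{Q_i}{\|D_i\|^2}\ge\frac12\log\frac{Q_is_{-i}}{vs}-\Bigl(\frac{s_{-i}}{2vs}\|D_i\|^2-\frac12\Bigr). \tag{15}$$
At time zero we may replace $D_i$ by $D_i-\Delta_i$, whose squared norm is $\|D_i\|^2-\|\Delta_i\|^2$.

*Third term.* Put $T=\tau+\log q$ and $S_{-i}=\sum_{j\ne i}S_j$. We have $\mathcal L\,\mathrm{id}=\xi$ and $\langle\mathrm{id},\xi\rangle=1$. So the spectral theorem gives
$$\|Y_T-Y_0\|^2=2\langle\mathrm{id},(1-e^{-T\mathcal L})\mathrm{id}\rangle\le2T.$$
Hence $\|Y_T-\sum_jS_j\|=O(\sqrt T)$. With $Q_{-i}=Q-Q_i$, the triangle inequality yields
$$\Bigl\|S_{-i}-\frac{Q_{-i}}QY_T\Bigr\|\le\sqrt{\frac{Q_iQ_{-i}}Q}\,\Bigl(1+O\bigl(\sqrt{T/q}\bigr)\Bigr).$$
Another use of the maximum entropy bound gives
$$\tfrac1nI(W_{-i};Y_T\mid M)\ge\tfrac12\log(Q/Q_i)-O(\sqrt{T/q}).$$

Now integrate (7) from $\tau$ to $T$ and apply Lemma 4. By (9) and $\|\xi\|^2\le1/N$, both $\omega$ and $\alpha_{-i}'$ are $O(1)$. Thus $f_{-i}+\kappa_{-i}=O(y)$, and extending its integral beyond $T$ costs $O(1/q)$. We obtain
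$$\frac1nI(W_{-i};Y_\tau\mid M)\ge\frac12\log\frac Q{Q_is_{-i}}+\int_\tau^\infty\kappa_{-i}-O(\sqrt{T/q}). \tag{16}$$

The logarithms in the final bounds of (14)–(16) sum to $\frac12\log(2\pi eQ/v)$. Substitute these bounds into (13), and use Lemma 5 and (12). The terms $F(\tau)$ and $F_{-i}(\tau)$ cancel, leaving $\mathcal B_i(\tau)$. ∎

## 6. Averaging

We first average over users with weights $\theta_i$. A user with $\theta_j=0$ has $E_j=0$ and $a_j=t_j=0$, so such users can be omitted from all remaining sums.

We have $F(0)=(a(0)-\eta\omega/2)/N$. By (11), it follows that $a(0)-F(0)=\eta w/(2N)$. Using $s_{-i}\le1$ and $s\ge N$, we get
$$\begin{aligned}
\sum_i\theta_i\mathcal B_i(\tau)\le{}&\frac\varepsilon2\Psi-\frac{\eta y}s\Pi+\frac{\eta w}{2N}-\int_0^\tau\Bigl(\frac{2\beta}s\Pi-\frac1{16}\Psi\Bigr)\\
&+\sum_j\Bigl[\int_0^\tau\Bigl(1-\frac ys\Bigr)a_j'-\int_\tau^\infty y\sum_{i\ne j}t_i\,a_j'\Bigr].
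\end{aligned}$$

Next average over time. Take $\tau=0$ with probability $1/2$, using the improvement in Lemma 6. Otherwise take $\tau$ exponential with mean 1. The tail function of this law is $y/2$. Since $(\eta y+2\beta)/s=1/2$, we obtain
$$\mathcal E\le\mathcal R+O(\sqrt{\log q/q}), \tag{17}$$
where
$$\mathcal R=\frac\varepsilon4(w-\mathcal D)+\Bigl(\frac\varepsilon4+\frac1{32}\Bigr)\int y\Psi-\frac14\int y\Pi+\sum_j\int yk_ja_j',$$
$$\mathcal D=\sum_i\theta_is_{-i}(0)\|\Delta_i\|^2,\qquad k_j=\frac12\Bigl(1-\frac ys\Bigr)-\Bigl(1-\frac y2\Bigr)\sum_{i\ne j}t_i.$$

Multiply the differential equation in (11) by $y$ and integrate by parts. This gives
$$\int y\Pi=\frac w4+\frac14\int y\Psi-\frac12\int y^2a'.$$
Put $\mu=\frac1{32}-\frac\varepsilon4>0$ and $m_j=k_j+y/8$. After substitution, the coefficient of $w$ is $\frac\varepsilon4-\frac1{16}<0$. Dropping that term leaves
$$\mathcal R\le-\frac\varepsilon4\mathcal D-\mu\int y\Psi+\sum_j\int ym_ja_j'. \tag{18}$$

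It remains to prove that the right side is nonpositive.

## 7. Reversibility and the end of the proof

We work in the Hilbert space of vector-valued functions of $(M,Y_0)$. Let $\hat U=\mathrm{id}-\xi$ be the estimated centre, so that $\zeta=\hat U(Y_\tau)-U$. Define
$$\varphi=\langle\hat U,(1-e^{-\tau\mathcal L})\hat U\rangle=\tfrac12\|\hat U(Y_\tau)-\hat U(Y_0)\|^2.$$
The spectral theorem gives $\varphi'\ge0$ and
$$L:=\int y\varphi=\int y\varphi'=\langle\hat U,\mathcal L(1+\mathcal L)^{-1}\hat U\rangle\ge0.$$
Also put
$$\delta_j=\mathbb E[E_j\mid M,Y_0]+\eta_j\xi,\qquad c_j=\langle(e^{-\tau\mathcal L}-1)\hat U,\delta_j\rangle,\qquad\Xi=\langle e^{-\tau\mathcal L}\hat U,\xi\rangle-\omega y.$$

**Step 1: rewriting (18).** Tweedie's formula and $N+\eta=1$ give $\mathbb E[\zeta(0)\mid M,Y_0]=-\delta$. Expanding $\zeta(\tau)=\zeta(0)+\hat U(Y_\tau)-\hat U(Y_0)$ and using the Markov property, we find
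$$\Psi=w+2\varphi-2\sum_jc_j,\qquad a_j-a_j(0)=c_j-\eta_j\Xi.$$
We have $\langle\hat U,\xi\rangle=\omega$ and $(1-\mathcal L)\xi=\mathcal L\hat U$. Therefore
$$\Xi(0)=0,\qquad\Xi'+\Xi=\varphi'.$$
In particular, $\Xi\ge0$ and $\int y\Xi=L/2$.

Substitute into (18), use $\int yc_j=\int yc_j'$, and drop $-\mu w$. The result is
$$\mathcal R\le-\frac\varepsilon4\mathcal D-2\mu L+\sum_j\int y(m_j+2\mu)c_j'-\sum_j\eta_j\int ym_j(\varphi'-\Xi). \tag{19}$$

**Step 2: the terms containing $c_j'$.** Evaluate the coefficients of $D_i$ at time zero and take its conditional expectation. The multiples of $\xi$ cancel, leaving
$$\Delta_i=\Bigl(\frac v{\theta_i}-t_i\Bigr)\delta_i-(1-t_i)\delta,\qquad\text{so}\qquad\delta_i=\varepsilon\theta_is_{-i}\bigl(\Delta_i+(1-t_i)\delta\bigr).$$
Since $\sum\theta_is_{-i}\le1$ and $0\le t_i\le1$, Cauchy–Schwarz gives $\sum\|\delta_i\|\le\varepsilon\sqrt{\mathcal D}+\varepsilon\sum\|\delta_i\|$. Hence
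$$\sum_i\|\delta_i\|\le\frac\varepsilon{1-\varepsilon}\sqrt{\mathcal D}.$$

Suppose that $|m_j+2\mu|\le m_*$ for all users and times. We can write
$$\int y(m_j+2\mu)c_j'=-\langle g_j(\mathcal L)\hat U,\delta_j\rangle,\qquad g_j(\lambda)=\int(m_j+2\mu)\lambda e^{-(1+\lambda)\tau}\,d\tau.$$
Here $|g_j(\lambda)|\le m_*\lambda/(1+\lambda)\le m_*\sqrt{\lambda/(1+\lambda)}$, so $\|g_j(\mathcal L)\hat U\|\le m_*\sqrt L$. Consequently
$$\sum_j\int y(m_j+2\mu)c_j'\le\frac{m_*\varepsilon}{1-\varepsilon}\sqrt{\mathcal DL}\le\frac\varepsilon4\mathcal D+\frac{m_*^2\varepsilon}{(1-\varepsilon)^2}L. \tag{20}$$

**Step 3: the constants.** From the definition of $m_j$,
$$m_j=\theta_j-\frac12+y\Bigl(\frac18-\frac{\theta_j}2\Bigr)-r_j,\qquad r_j=\frac y2f+\Bigl(1-\frac y2\Bigr)\sum_{i\ne j}\theta_if_{-i}.$$
The remainder satisfies $0\le r_j\le f\le(\eta/N)y^2$.

*Case (A).* Here $r_j\le y/8$, so
$$-\frac{1-\theta_j}2\le m_j\le\frac{\theta_j}2.$$
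We may take $m_*=9/16$. Since $\varphi'$ and $\Xi$ are nonnegative, the last term of (19), including its sign, is at most
$$\sum_j\eta_j\Bigl(\frac{1-\theta_j}2+\frac{\theta_j}4\Bigr)L=\frac L{4v}\sum_j\theta_j^2(2-\theta_j)\le\frac L{4v}\le\frac L{80}.$$
With $\varepsilon\le1/19$, inequalities (19) and (20) give
$$\mathcal R\le\Bigl(-\frac1{16}+\frac1{38}+\frac{19}{1024}+\frac1{80}\Bigr)L\le0.$$

*Case (B).* Here $m_j=-y/8-r_j\in[-7/40,0]$, and $1/80\le2\mu\le1/16$. We may take $m_*=7/40$. The last term of (19) is at most $\frac7{40}\eta L\le L/120$. With $\varepsilon\le1/10$,
$$\mathcal R\le\Bigl(-\frac1{80}+\frac{49}{12960}+\frac1{120}\Bigr)L=-\frac{5}{12960}L\le0.$$

In both cases (17) gives $\mathcal E\le O(\sqrt{\log q/q})$. This proves Theorem 2, and with it Theorems 1 and 3. ∎
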